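\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[E-theory of elementary algebras over the interval]{A short proof of the Dadarlat--Vaidyanathan computation of E-theory over the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dadarlat and Vaidyanathan computed $E_{[0,1]}(A,B)$ for elementary $C[0,1]$-algebras whose fibres have no odd E-theory classes between them. We derive their theorem from one homotopy, supplied by Tietze's extension theorem, and one Mayer--Vietoris sequence. The proof needs no non-Hausdorff spaces, no $\varprojlim^1$ sequence and no computation of a boundary map. It gives a six-term exact sequence for arbitrary separable fibres and arbitrary connecting maps.
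\end{abstract}

\maketitle

\section{The theorem, and what is new}

Let $X=[0,1]$ and let $V\subset(0,1)$ be a finite set, whose points we call \emph{vertices}. The \emph{edges} are the closures of the components of $X\setminus V$. The letter $v$ always denotes a vertex and $e$ an edge. Given separable C*-algebras $D_v$ and $H_e$, and $*$-homomorphisms $\gamma_{v,e}\colon D_v\to H_e$ for $v\in e$, put
\begin{equation}\label{eq:A}
A=\Bigl\{\bigl((d_v),(h_e)\bigr)\in\bigoplus_v D_v\oplus\bigoplus_e C(e,H_e)\ :\ h_e(v)=\gamma_{v,e}(d_v)\text{ whenever }v\in e\Bigr\}.
\end{equation}
This is a $C(X)$-algebra under pointwise multiplication. We call it \emph{piecewise trivial}. It is \emph{elementary} \cite[Definition 4.2]{DV} if at each vertex one of the two maps $\gamma_{v,e}$ is an identity map.

Throughout, $A$ is given by \eqref{eq:A}, and $B$ is a second piecewise trivial algebra, with data $D'_v$, $H'_e$, $\gamma'_{v,e}$. Using the same $V$ for both loses nothing, since vertices with identity maps may be added. We use the same symbol for a $*$-homomorphism and for its class in E-theory.

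The main theorem of Dadarlat and Vaidyanathan is the following.

\begin{theorem}[{\cite[Theorem 4.13]{DV}}]\label{thm:DV}
Let $A$ and $B$ be elementary, and suppose that their fibres satisfy $E^1(A(x),B(y))=0$ for all $x,y\in X$. Name the two edges at each vertex $v$ as $e(v)$ and $\bar e(v)$, in such a way that $\gamma'_{v,e(v)}=\id$. Then taking fibres over the edges is an isomorphism from $E_X(A,B)$ onto
\[
\Bigl\{(\beta_e)\in\bigoplus_e E(H_e,H'_e)\ :\
\beta_{\bar e(v)}\circ\gamma_{v,\bar e(v)}
=\gamma'_{v,\bar e(v)}\circ\beta_{e(v)}\circ\gamma_{v,e(v)}\text{ for all }v\Bigr\}.
\]
\end{theorem}

In the notation of \cite{DV}, $v$ is $x_i$, and the edges $e(v)$ and $\bar e(v)$ have indices $i+j(i)$ and $i+j'(i)$.

\subsection*{Previous work}
The proof in \cite{DV} is the only one I know. It starts from E-theory over non-Hausdorff spaces and the finite approximation theorem of Dadarlat and Meyer \cite[Theorem 3.2]{DM}. From these it derives a $\varprojlim^1$ sequence for morphisms out of a skyscraper algebra, and three corollaries of that sequence. It then combines a six-term sequence in the first variable with one in the second, and identifies their boundary maps, with signs, by computing Connes--Higson asymptotic morphisms.

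The approximation theorem is also the basis of related work of Bentmann and Dadarlat \cite{BD}. Recently Bunke \cite{Bu} used six-functor formalisms to identify an $\infty$-categorical E-theory over any locally compact Hausdorff space with a category of sheaves. That result is far more general and relies on much more machinery. The agreement of its groups with the classical ones used here is expected in \cite{Bu}, but is not formally proved there.

\subsection*{What is new}
We give a short direct proof of Theorem~\ref{thm:DV}. With no extra work it yields the following more general statement.

\begin{theorem}\label{thm:main}
For all piecewise trivial $A$ and $B$ there is a six-term exact sequence
\begin{multline*}
\cdots\longrightarrow E^i_X(A,B)\xrightarrow{\ r\ }
\bigoplus_v E^i(D_v,D'_v)\oplus\bigoplus_e E^i(H_e,H'_e)\\
\xrightarrow{\ \Delta\ }\bigoplus_{(v,e):\,v\in e}E^i(D_v,H'_e)
\longrightarrow E^{i+1}_X(A,B)\longrightarrow\cdots
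\end{multline*}
with $i\in\mathbb Z/2$. The map $r$ takes the fibre of a class at each vertex and at an arbitrary point of each $e\setminus V$, and
\[
\Delta(\alpha,\beta)_{v,e}=\beta_e\circ\gamma_{v,e}-\gamma'_{v,e}\circ\alpha_v .
\]
\end{theorem}

The idea is to leave $A$ whole and to cut $B$ into \emph{closed} pieces, as its definition already does. Skyscraper algebras then occur only as targets, where they cause no difficulty (Lemma~\ref{lem:point}). The only other targets are trivial algebras over a closed edge, and a single homotopy deals with these (Lemma~\ref{lem:edge}). The relations in Theorem~\ref{thm:DV} come directly from the equation $h_e(v)=\gamma_{v,e}(d_v)$.

From E-theory the proof uses only the definition and exactness in the second variable, both of which \cite{DV} also takes as given. No result of \cite{DV} is used. In Section~\ref{sec:K} we also recover the description of $E_X(A,B)$ by K-theory sheaves.

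\section{Background}

For a C*-algebra $N$ put $N_\infty=C_b([0,\infty),N)/C_0([0,\infty),N)$. A $*$-homomorphism $N\to N'$ induces a $*$-homomorphism $N_\infty\to N'_\infty$, denoted by the same letter.

Let $M$ and $N$ be separable $C(X)$-algebras. An \emph{asymptotic morphism over $X$} is a $C(X)$-linear $*$-homomorphism $\varphi\colon M\to N_\infty$. We write $t\mapsto\varphi_t(a)$ for a representative of $\varphi(a)$. A \emph{homotopy} is a $C(X)$-linear $*$-homomorphism $M\to C([0,1],N)_\infty$. Put $SM=C_0(\mathbb R)\otimes M$ and $\Sigma M=SM\otimes\mathcal K$. Then $E_X(M,N)=E^0_X(M,N)$ is the group, under direct sum, of homotopy classes of asymptotic morphisms over $X$ from $\Sigma M$ to $\Sigma N$, and $E^1_X(M,N)=E_X(M,SN)$. Omitting $C(X)$-linearity gives ordinary E-theory. These groups are due to Park and Trout \cite{PT}. In \cite{DM,DV}, $C(X)$-linearity is phrased as approximate $X$-equivariance, which is the same condition by \cite[Proposition 2.11]{DM}.

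\subsection*{Mayer--Vietoris}
The functor $E^*_X(M,-)$ is additive and takes extensions of separable $C(X)$-algebras to natural six-term exact sequences; see \cite{PT} or \cite[\S2.4]{DM}. Let $N=P\times_RQ$ be a pullback of separable $C(X)$-algebras with $Q\to R$ surjective. Then $N\to P$ and $Q\to R$ are surjections with the same kernel. Their six-term sequences therefore form a ladder in which every third vertical map is the identity. The usual diagram chase (the Barratt--Whitehead lemma) gives the exact sequence
\begin{equation}\label{eq:MV}
\cdots\to E^i_X(M,N)\to E^i_X(M,P)\oplus E^i_X(M,Q)\to E^i_X(M,R)\to E^{i+1}_X(M,N)\to\cdots.
\end{equation}
The first map is induced by the two projections. The second is the map induced by $Q\to R$ minus the map induced by $P\to R$.

\subsection*{Adding a parameter}
Let $K$ be a compact metric space and $\varphi\colon M\to N_\infty$ a $*$-homomorphism. Since $C(K,M)=C(K)\otimes_{\max}M$, there is a $*$-homomorphism
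\[
1_K\otimes\varphi\colon C(K,M)\to C(K,N)_\infty,\qquad f\otimes a\mapsto[\,t\mapsto f\otimes\varphi_t(a)\,].
\]
This construction commutes with restriction to closed subsets of $K$, and with composition with $*$-homomorphisms on either side. In particular it preserves homotopy. If $\varphi$ is $C(X)$-linear, then $1_K\otimes\varphi$ is $C(K\times X)$-linear. Each of these facts is immediate on elementary tensors.

\subsection*{Fibres}
Let $\pi_x\colon M\to M(x)=M/C_0(X\setminus\{x\})M$ be the quotient map. For $A$ as in \eqref{eq:A}, let $p_e\colon A\to C(e,H_e)$ be the projection onto the coordinate $h_e$. We have
\[
A(v)=D_v,\quad \pi_v(a)=d_v;\qquad\quad A(x)=H_e,\quad\pi_x(a)=h_e(x)\quad(x\in e\setminus V).
\]
Indeed, these evaluation maps are surjective, and an element of the kernel has all its coordinates zero at the point in question, so it lies in the ideal defining the fibre. Thus
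\begin{equation}\label{eq:ev}
\ev_x\circ p_e=\pi_x\quad(x\in e\setminus V),\qquad\quad \ev_v\circ p_e=\gamma_{v,e}\circ\pi_v\quad(v\in e).
\end{equation}

\section{The proof}

Let $G$ be a separable C*-algebra. The skyscraper algebra $i_xG$ is $G$ with $f\in C(X)$ acting as the scalar $f(x)$. The first lemma is a standard adjunction.

\begin{lemma}\label{lem:point}
A $*$-homomorphism $\varphi\colon A\to(i_xG)_\infty$ is $C(X)$-linear if and only if it factors through $\pi_x$. Hence $\alpha\mapsto\alpha\circ\pi_x$ is an isomorphism $E^*(A(x),G)\to E^*_X(A,i_xG)$.
\end{lemma}

\begin{proof}
Linearity says that $\varphi((f-f(x))a)=0$ for all $f\in C(X)$ and $a\in A$, that is, $\varphi$ vanishes on $\ker\pi_x$. The same applies to homotopies, and after suspending and stabilizing.
\end{proof}

The \emph{fibre} of a class $\xi\in E^*_X(A,N)$ at $x$ is the unique $\xi_x\in E^*(A(x),N(x))$ such that $\xi_x\circ\pi_x=\pi_x\circ\xi$ in $E^*_X(A,i_xN(x))$.

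\begin{lemma}\label{lem:edge}
For every edge $e$, the map
\[
E^*(H_e,G)\to E^*_X(A,C(e,G)),\qquad\beta\mapsto(1_e\otimes\beta)\circ p_e,
\]
is an isomorphism. Its inverse takes the fibre at any point of $e\setminus V$.
\end{lemma}

\begin{proof}
By \eqref{eq:ev}, the fibre of $(1_e\otimes\beta)\circ p_e$ at any $x\in e\setminus V$ is $\beta$. So we need only prove surjectivity. The algebra $\Sigma A$ is piecewise trivial with edge algebras $\Sigma H_e$, and $\Sigma$ and $S$ commute with $C(e,-)$. After renaming, it therefore suffices to show that every $C(X)$-linear $*$-homomorphism $\varphi\colon A\to C(e,G)_\infty$ is homotopic to one of the form $(1_e\otimes\psi)\circ p_e$.

Let $m$ be the midpoint of $e$. By Lemma~\ref{lem:point}, $\ev_m\circ\varphi=\psi\circ\pi_m$ for some $\psi\colon H_e\to G_\infty$. We will contract $e$ to $m$ in the target, and reparametrize $e$ in the source so as to keep $C(X)$-linearity.

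Put $K=[0,1]\times e$ and $c(s,x)=(1-s)x+sm$. There is a continuous map $K\times e\to e$, written $(s,x,z)\mapsto g_{s,x}(z)$, such that
\begin{enumerate}
\item[(a)] $g_{s,x}(z)=z$ if $s=0$ or $z$ is an endpoint of $e$;
\item[(b)] $g_{s,x}(z)=x$ if $z=c(s,x)$.
\end{enumerate}
Indeed, (a) and (b) prescribe continuous functions on two closed subsets of $K\times e$. For $s>0$ the point $c(s,x)$ is not an endpoint of $e$. So the two subsets meet only where $s=0$ and $z=x$, and there the prescriptions agree. Tietze's theorem now provides $g$. By (a), we may extend it continuously to $K\times X$ by setting $g_{s,x}(z)=z$ for $z\notin e$.

For $a\in A$, let $a\circ g_{s,x}$ be obtained by replacing the coordinate $h_e$ with $h_e\circ g_{s,x}$ and keeping all other coordinates. By (a), it lies in $A$. By uniform continuity, it depends continuously on $(s,x)$. So we have $*$-homomorphisms
\begin{align*}
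\rho&\colon A\to C(K,A), & \rho(a)(s,x)&=a\circ g_{s,x},\\
\sigma&\colon C(K,C(e,G))\to C(K,G), & \sigma(F)(s,x)&=F(s,x)\bigl(c(s,x)\bigr).
\end{align*}
We claim that
\[
\Phi=\sigma\circ(1_K\otimes\varphi)\circ\rho\colon\ A\to C(K,G)_\infty=C\bigl([0,1],C(e,G)\bigr)_\infty
\]
is the required homotopy. Informally, $\Phi_t(a)(s,x)=\varphi_t(a\circ g_{s,x})(c(s,x))$.

\emph{Linearity.} For $f\in C(X)$ we have $\rho(fa)=\tilde f\rho(a)$, where $\tilde f\in C(K\times X)$ is given by $\tilde f(s,x,z)=f(g_{s,x}(z))$. As $1_K\otimes\varphi$ is $C(K\times X)$-linear, $\Phi(fa)$ is $\Phi(a)$ multiplied by the function $\tilde f(s,x,c(s,x))$. This function equals $f(x)$ by (b).

\emph{The end $s=0$.} Here $a\circ g_{0,x}=a$ by (a), and $c(0,x)=x$. So $\Phi$ restricts to $\varphi$.

\emph{The end $s=1$.} Here $c(1,x)=m$, so $\Phi$ restricts to $\rho|_{s=1}$ followed by
\[
1_e\otimes(\ev_m\circ\varphi)=(1_e\otimes\psi)\circ(\id_{C(e)}\otimes\pi_m).
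\]
By (b), $\pi_m(a\circ g_{1,x})=h_e(g_{1,x}(m))=h_e(x)$. So this restriction is $(1_e\otimes\psi)\circ p_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By its definition, $B$ is the pullback $P\times_RQ$ of the $C(X)$-algebras
\[
P=\bigoplus_v i_vD'_v\ \xrightarrow{\ (\gamma'_{v,e})\ }\ R=\bigoplus_{(v,e):\,v\in e}i_vH'_e\ \xleftarrow{\ (\ev_v)\ }\ Q=\bigoplus_e C(e,H'_e),
\]
and $Q\to R$ is surjective. Apply \eqref{eq:MV} with $M=A$. Lemmas~\ref{lem:point} and~\ref{lem:edge} identify its groups with those in the theorem, and its first map with $r$. Under these identifications, the $(v,e)$ component of the second map sends $(\alpha,\beta)$ to
\[
\ev_v\circ(1_e\otimes\beta_e)\circ p_e-\gamma'_{v,e}\circ\alpha_v\circ\pi_v
=(\beta_e\circ\gamma_{v,e}-\gamma'_{v,e}\circ\alpha_v)\circ\pi_v,
\]
by \eqref{eq:ev}. So the second map is $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DV}]
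Since $E^1(D_v,H'_e)=0$ for $v\in e$, Theorem~\ref{thm:main} shows that $r$ is an isomorphism
\begin{equation}\label{eq:ker}
E_X(A,B)\cong\{(\alpha,\beta):\beta_e\circ\gamma_{v,e}=\gamma'_{v,e}\circ\alpha_v\text{ whenever }v\in e\}.
\end{equation}
As $\gamma'_{v,e(v)}=\id$, the equation for $(v,e(v))$ says that $\alpha_v=\beta_{e(v)}\circ\gamma_{v,e(v)}$. Substituting this into the equation for $(v,\bar e(v))$ eliminates $\alpha_v$ and leaves exactly the stated relation.
\end{proof}

Note that \eqref{eq:ker} holds for all piecewise trivial $A$ and $B$ with $E^1(D_v,H'_e)=0$ for $v\in e$.

\section{The K-theory sheaf}\label{sec:K}

For completeness we deduce the K-theoretic form of the theorem. In this section $J$ denotes a closed subinterval of $X$ of positive length, and $A(J)=A/C_0(X\setminus J)A$. The groups $K_0(A(J))$ and their restriction maps form the presheaf $\mathbb K_0(A)$ of Dadarlat and Elliott \cite{DE}. An asymptotic morphism over $X$ descends to the quotients over $J$, just as it does to fibres. So $\xi\in E_X(A,B)$ induces classes $\xi_J\in E(A(J),B(J))$, compatible with restriction to subintervals and to points. This defines
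\[
\Gamma\colon E_X(A,B)\to\Hom(\mathbb K_0(A),\mathbb K_0(B)),\qquad\Gamma(\xi)_J=K_0(\xi_J).
\]

\begin{theorem}\label{thm:K}
Let $A$ and $B$ be piecewise trivial, with $K_1=0$ for all fibres. Suppose that the fibres of $A$ satisfy the UCT and have free $K_0$-groups. Then $\Gamma$ is an isomorphism.
\end{theorem}

This contains \cite[Theorem 5.6]{DV}, where both algebras are elementary and the fibres of both are UCT algebras with $K_0$ free of finite rank and $K_1=0$. As in \cite{DV}, we compare both sides with a group of finite compatible families.

\begin{proof}
Let $L$ be the group of families of homomorphisms $\theta_v\colon K_0(D_v)\to K_0(D'_v)$ and $\theta_e\colon K_0(H_e)\to K_0(H'_e)$ such that
\begin{equation}\label{eq:L}
\theta_e\circ K_0(\gamma_{v,e})=K_0(\gamma'_{v,e})\circ\theta_v\qquad(v\in e).
\end{equation}
A fibre $D$ of $A$ is KK-equivalent to a commutative algebra, and KK agrees with E when the first variable is nuclear \cite[\S\S23.10, 25.6]{Bl}. So the UCT \cite{RS} gives $E^i(D,G)\cong\Hom(K_0(D),K_i(G))$ for every separable $G$. Hence \eqref{eq:ker} applies, and taking $K_0$ of fibres is an isomorphism $E_X(A,B)\to L$. It suffices to factor this isomorphism as $\nu\circ\Gamma$ with $\nu$ injective.

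Let $\theta=(\theta_J)$ be a morphism of presheaves. Call $J$ \emph{small at $x$} if $x\in J$ and $J\cap V\subseteq\{x\}$. In that case the kernel of $A(J)\to A(x)$ is a direct sum of one or two cones, so $K_0(A(J))\cong K_0(A(x))$, and likewise for $B$. Thus $\theta_J$ defines a map $\theta_x\colon K_0(A(x))\to K_0(B(x))$. It does not depend on $J$, because the union of two intervals small at $x$ is small at $x$. Every $J$ containing $x$ contains an interval small at $x$, so
\begin{equation}\label{eq:stalk}
\theta_x\circ K_0(\pi_x)=K_0(\pi_x)\circ\theta_J\qquad\text{whenever }x\in J.
\end{equation}

For $J\subseteq e$, the maps $A(J)\to H_e$, $a\mapsto h_e(z)$, with $z\in J$, are all homotopic, and likewise for $B$. Taking $J\subseteq e\setminus V$ in \eqref{eq:stalk} shows that $\theta_x$ has the same value $\theta_e$ for all $x\in e\setminus V$. Taking for $J$ the interval between a vertex $v\in e$ and the midpoint of $e$ gives \eqref{eq:L}. So $\nu(\theta)=((\theta_v),(\theta_e))$ lies in $L$. Since $\Gamma(\xi)_x=K_0(\xi_x)$, the composite $\nu\circ\Gamma$ is the isomorphism above.

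Suppose that $\nu(\theta)=0$, so that $\theta_x=0$ for all $x$. Given $J$, let $Z$ consist of its endpoints and the vertices it contains. The kernel of the surjection $B(J)\to\bigoplus_{x\in Z}B(x)$ is a finite direct sum of suspensions $SH'_e$, and $K_0(SH'_e)=K_1(H'_e)=0$. So this surjection is injective on $K_0$, and \eqref{eq:stalk} gives $\theta_J=0$.
\end{proof}

\section{Remarks}

(1) The vanishing hypothesis in Theorem~\ref{thm:DV} cannot simply be dropped. Take $V=\{1/2\}$, $A=C[0,1/2]$ and $B=S\,C_0(1/2,1]$. Both algebras are elementary, and at each point one of them has zero fibre. Yet Theorem~\ref{thm:main} gives $E_X(A,B)\cong E^1(\mathbb C,S\mathbb C)\cong\mathbb Z$.

(2) The proof of Theorem~\ref{thm:main} never uses that a vertex lies on exactly two edges. It applies unchanged when $X$ is any finite one-dimensional simplicial complex with vertex set $V$.

(3) The map $\Delta$ has the form of the classical two-term complex computing $\Hom$ and $\operatorname{Ext}$ for quiver representations \cite{Ri}, and so for constructible sheaves on a graph. Theorem~\ref{thm:main} is thus the answer that the sheaf picture of \cite{Bu} suggests. The property of the contraction $c$ that makes Lemma~\ref{lem:edge} work is also familiar from that setting: it may move a point out of a vertex, but never into one.

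\begin{thebibliography}{99}

\bibitem{BD} R.~Bentmann and M.~Dadarlat, \emph{One-parameter continuous fields of Kirchberg algebras with rational K-theory}, arXiv:1306.1691.

\bibitem{Bl} B.~Blackadar, \emph{K-theory for operator algebras}, 2nd ed., MSRI Publications 5, Cambridge University Press, 1998.

\bibitem{Bu} U.~Bunke, \emph{E-theory of $X$-$C^*$-algebras and functor formalisms}, arXiv:2605.19863 (2026).

\bibitem{DE} M.~Dadarlat and G.~A.~Elliott, \emph{One-parameter continuous fields of Kirchberg algebras}, Comm. Math. Phys. \textbf{274} (2007), 795--819.

\bibitem{DM} M.~Dadarlat and R.~Meyer, \emph{E-theory for C*-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012), 216--247; arXiv:0912.0283.

\bibitem{DV} M.~Dadarlat and P.~Vaidyanathan, \emph{E-theory for $C[0,1]$-algebras with finitely many singular points}, J. K-Theory \textbf{13} (2014), 249--274; arXiv:1309.0649. Numbering refers to the arXiv version.

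\bibitem{PT} E.~Park and J.~Trout, \emph{Representable E-theory for $C_0(X)$-algebras}, J. Funct. Anal. \textbf{177} (2000), 178--202; arXiv:math/0006182.

\bibitem{Ri} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\end{thebibliography}

\end{document}
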